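\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1.}}
\newcommand{\done}{\hfill$\Box$}

\begin{document}
\title{Reconstructing the degree sequence from $n-k$ cards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A card of a graph $G$ is an unlabeled subgraph obtained by deleting one
vertex. In 1992, Myrvold proved that the degree sequence of a graph on
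$n\geq 7$ vertices is determined by any $n-1$ of its cards. Groenland,
Guggiari and Scott conjectured that, for fixed $k$ and large $n$, any
$n-k$ cards are enough. This has been open for every $k\geq 2$. In this
paper, we prove the conjecture for all $k$. As a consequence, a large
Eulerian graph is determined up to isomorphism by any $n-k$ of its cards.
\end{abstract}

\section{Introduction}
Let $G$ be a finite simple graph on $n$ vertices. For $v\in V(G)$, the
unlabeled graph $G-v$ is a \textit{card} of $G$, and the multiset of all
$n$ cards is the \textit{deck} of $G$. Two graphs have $m$
\textit{common cards} if their decks have a common submultiset of size
$m$. A parameter of $G$ is \textit{reconstructible from any $m$ cards}
if it takes the same value on every $n$-vertex graph that has $m$ common
cards with $G$.

The full deck determines the number of edges, hence the degree of each
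deleted vertex, hence the degree sequence; see the survey \cite{BH}. The
problem becomes much harder when cards are missing. The first result is
due to Myrvold.

\begin{theorem}[\cite{M}]
For $n\geq 7$, the degree sequence of a graph on $n$ vertices is
reconstructible from any $n-1$ cards.
\end{theorem}

Brown and Fenner \cite{BF} recovered the number of edges from any $n-2$
cards when $n\geq 29$. Groenland, Guggiari and Scott allowed many more
cards to be lost.

\begin{theorem}[\cite{GGS}]\label{size}
If $n$ is sufficiently large and $k\leq\frac1{20}\sqrt n$, then the
number of edges of a graph on $n$ vertices is reconstructible from any
$n-k$ cards.
\end{theorem}

Theorem \ref{size} gives the degrees of $n-k$ vertices, but only the sum
of the other $k$ degrees. Its authors proposed the following.

\begin{conjecture}[\cite{GGS}]\label{conj}
For each fixed $k$ and all sufficiently large $n$, the degree sequence
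of every graph on $n$ vertices is reconstructible from any $n-k$ cards.
\end{conjecture}

The strongest progress we know of concerns sparse graphs. It is due to
Groenland, Johnston, Kupavskii, Meeks, Scott and Tan.

\begin{theorem}[\cite{GJ}]
If a graph on $n\geq 3$ vertices has average degree at most
$d\in\mathbb N$, then its degree sequence is reconstructible from any
$n-k$ cards, where $k\leq n/(10^4d^3)$.
\end{theorem}

This confirms the conjecture for average degree up to $c_kn^{1/3}$. The
paper \cite{GJ} restates the conjecture and points out that for general
graphs it is open already when $k=2$. We prove Conjecture \ref{conj} for
every $k$, with no restriction on the graph.

\section{Main Result}

\begin{theorem}[Main Theorem]\label{main}
For every $k$ there is an $n_0(k)$ such that the following holds. If $G$
and $H$ are graphs on $n\geq n_0(k)$ vertices with $n-k$ common cards,
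then
\begin{itemize}
\item $G$ and $H$ have the same degree sequence, and
\item whenever $G-v\cong H-w$, the neighbors of $v$ in $G$ and the
neighbors of $w$ in $H$ have the same multiset of degrees.
\end{itemize}
\end{theorem}

\begin{corollary}\label{euler}
Let $G$ be a graph on $n\geq n_0(k)$ vertices in which no two degrees
differ by exactly $1$; for example, an Eulerian graph. Then $G$ is
determined up to isomorphism by any $n-k$ of its cards.
\end{corollary}

\begin{remark}
The proof is by compactness and gives no explicit bound on $n_0(k)$.
Some restriction on the number of missing cards is needed, since graphs
with different degree sequences can share about two thirds of their
cards \cite{GJ}.
\end{remark}

Section \ref{Defs} contains the definitions and the statements of the
lemmas. The Main Theorem is deduced from them in Section \ref{Proof},
and the lemmas are proved in Section \ref{LemmaProofs}.

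The use of consecutive degrees in the proof comes from the work of Axenovich and Martin
\cite{AM} on rainbow induced subgraphs. They translate a coloring
condition into a condition on a deck, show that the degrees must be
consecutive, count edges in cards to confine the degrees to a short
interval, and settle the regular cases by their symmetry. Here, counting
in cards shows that the degrees of a counterexample form boundedly many
runs of consecutive integers and concentrate near boundedly many values
(Lemmas \ref{deck}--\ref{tails}). We can therefore pass to a graph limit
that remembers the exact degrees. In that limit, deleting a random vertex
acts as a convolution, and the symmetry group of the limit is used to
show that the missing cards cancel (Lemmas \ref{limit}--\ref{measure}).

\section{Definitions, Lemmas and supplementary results}\label{Defs}

The degree of a vertex $u$ in a graph $Y$ is written $\deg(Y,u)$, or
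$\deg u$ if $Y$ is clear. The integer $k$ is fixed throughout.

\begin{definition}
A \textbf{counterexample sequence} is a sequence of pairs $(G,H)$ of
$n$-vertex graphs, with $n\to\infty$, such that $G$ and $H$ have $n-k$
common cards and different degree sequences.
\end{definition}

Asymptotic notation refers to such a sequence. Match $n-k$ vertices of
$G$ with $n-k$ vertices of $H$ so that matched vertices have isomorphic
cards. By Theorem \ref{size} we may assume that $G$ and $H$ have equally
many edges, so \emph{matched vertices have equal degrees}. Let
$C_1,\dots,C_k$ be the cards of the unmatched vertices of $G$ and let
$C_{k+1},\dots,C_{2k}$ be those of $H$. Let $d_1,\dots,d_{2k}$ be the
degrees of these vertices. Then
\begin{equation}\label{differ}
\{d_1,\dots,d_k\}\neq\{d_{k+1},\dots,d_{2k}\}\quad\text{as multisets.}
\end{equation}
Put $\sigma_i=1$ for $1\leq i\leq k$ and $\sigma_i=-1$ for $k<i\leq 2k$.

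\begin{definition}
A \textbf{count of order $r$} is a graph parameter of the form
$\varphi(Y)=\sum_{|S|\leq r}c(Y[S])$, where $S\subseteq V(Y)$ and $c$ is
a real function of isomorphism types, which may depend on $n$. We write
$[\varphi]=\varphi(G)-\varphi(H)$, and $M_j\varphi(Y)$ for the average of
$\varphi(Y-S)$ over the $j$-element sets $S\subseteq V(Y)$.
\end{definition}

A sum over $r$-tuples of vertices, in which each term depends only on the
equalities and adjacencies in the tuple, is a count of order $r$. For
example, $\sum_u(\deg u)^a$ has order $a+1$. In Lemmas
\ref{deck}--\ref{limit} we assume that a counterexample sequence is given.
The first of these is a form of Kelly's counting argument \cite{K}.

\begin{lemma}[Deck lemma]\label{deck}
If $\varphi$ is a count of order $r<n$, then
$$n[\varphi]=\sum_{j=0}^r(-1)^j\binom{r+1}{j+1}
\sum_{i=1}^{2k}\sigma_iM_j\varphi(C_i).$$
\end{lemma}

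\begin{lemma}\label{consecutive}
There is a set $\B\supseteq\{d_1,\dots,d_{2k}\}$ of at most $3k+1$
integers such that every degree of $G$ or $H$ is joined to a member of
$\B$ by an interval of integers, each of which is a degree of $G$ or $H$.
\end{lemma}

Put $\omega(d)=1+\dist(d,\B)$. The next lemma provides a polynomial that
translates the degrees near $\B$ into a bounded range. The one after it
says that few degrees are far from $\B$.

\begin{lemma}\label{center}
Let $A=2^{3k+2}$. After passing to a subsequence, there are a fixed
integer $a\geq1$ and polynomials $f=f_n$ of bounded degree such that
\begin{enumerate}
\item[(1)] $|f(d)|=O(\omega(d)^{A+1})$, uniformly over integers $d$;
\item[(2)] for each fixed integer $j$ and constant $L$, we have
$f(d-j)-f(d)\to-j$, uniformly over integers $d$ with $\omega(d)\leq L$;
\item[(3)] for $\varphi_0(Y)=\sum_uf(\deg(Y,u))^a$, the difference
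$[\varphi_0]$ has a nonzero limit.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{tails}
For every fixed $p$, we have $\sum_u\omega(\deg u)^p=O(n)$ in both $G$
and $H$.
\end{lemma}

We now describe the limit objects. A \textit{graphon} is a symmetric
Borel function $W:[0,1]^2\to[0,1]$. A graph is represented by the step
function of its adjacency matrix.

\begin{theorem}[Lov\'asz--Szegedy \cite{LS1}; see \cite{L}]\label{compact}
Every sequence of graphs has a subsequence whose step functions, after
measure-preserving rearrangements of $[0,1]$, converge to a graphon in
the cut norm. The associated integral operators on $L^2[0,1]$ then
converge in operator norm.
\end{theorem}

Let $W$ be a graphon. For each nonzero eigenvalue $\tau$ of its integral
operator, choose an orthonormal basis of the eigenspace. This is a finite
list of bounded functions; let $y^\tau$ be the vector of their values at
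$y$. Let $\pi$ be the distribution of $(y^\tau)_\tau$ for uniform
$y\in[0,1]$, and let $X$ be its support, a compact set in the product
topology. By the spectral expansion, $W$ can be regarded as a Borel
function $X^2\to[0,1]$. Integrals over $X$ are with respect to $\pi$
unless another measure is shown.

The product of the orthogonal groups of the eigenspaces acts on sequences
$(y^\tau)_\tau$. Let $\Gamma$ be the subgroup that preserves $\pi$. It is
compact and each of its elements preserves $W$ almost everywhere. This is
the spectral form of the automorphism group of a graphon, studied by
Lov\'asz and Szegedy \cite{LS2}. The words \textit{invariant} and
\textit{orbit} always refer to $\Gamma$.

Let $E$ be the space of sequences $\lambda=(\lambda_1,\lambda_2,\dots)$
of polynomial functions on $X$, only finitely many of them nonzero. It
has countable dimension and is a union of finite-dimensional invariant
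subspaces. Let $\cZ=E^*$ be its algebraic dual, with the topology of
pointwise convergence. We view $E$ as the linear functions, and $\Sym E$
as the \textit{polynomials}, on $\cZ$. Define $\kappa_a$ by the formal
series
$$\log(1-w+we^{-\theta})=\sum_{a\geq1}\kappa_a(w)\frac{\theta^a}{a!}.$$
Then $\kappa_a$ is a polynomial of degree exactly $a$, and
$\kappa_a(0)=0$. For $x\in X$ define $s(x)\in\cZ$ by
$$\lambda(s(x))=\sum_a\int\lambda_a(y)\,\kappa_a(W(x,y))\,dy .$$
The distribution $\nu$ of $s(x)$ is an invariant probability measure with
compact support. For a polynomial $\psi$, put
$$P\psi(z)=\int\psi(z+s)\,d\nu(s).$$
Since $P-1$ lowers degrees, $P$ is invertible on polynomials.

\begin{lemma}\label{limit}
There are a graphon $W$ and points $\beta_0,\dots,\beta_{2k}\in\cZ$ with
the following property. Let $\Lambda=\sum_{i=1}^{2k}\sigma_i\Lambda_i$,
where $\Lambda_i$ is the invariant probability measure on the orbit of
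$\beta_i$, and let $D\psi=\int P^{-1}\psi\,d\Lambda$. Then
$\Lambda\neq0$, and
\begin{equation}\label{leibniz}
D(\psi\chi)=\psi(\beta_0)\,D\chi+\chi(\beta_0)\,D\psi
\end{equation}
for all invariant polynomials $\psi$ and $\chi$.
\end{lemma}

The remaining lemmas concern these objects. Note that $D\psi$ does not
change when $\psi$ is replaced by its average $\overline\psi$ over
$\Gamma$. For a finite-dimensional invariant subspace $U\subseteq E$, let
$\nu_U$ and $\Lambda_U$ be the images of $\nu$ and $\Lambda$ in $U^*$.

\begin{lemma}\label{distribution}
The restriction of $D$ to $\Sym U$ is given by a compactly supported
distribution $D_U$ on $U^*$, and $D_U*\nu_U=\Lambda_U$.
\end{lemma}

\begin{lemma}\label{orbits}
The measure $\nu$ is carried by finitely many orbits.
\end{lemma}

Let $E_0$ consist of those $\lambda\in E$ that are constant $\nu$-almost
everywhere.

\begin{lemma}\label{finite}
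There is a decomposition $E=E_0\oplus E'\oplus E''$ into invariant
subspaces such that $E'$ is finite-dimensional and $D(\lambda\psi)=0$ for
every $\lambda\in E''$ and every polynomial $\psi$.
\end{lemma}

\begin{lemma}\label{measure}
If $U\subseteq E_0\oplus E'$, then $D_U$ is a finite signed measure.
\end{lemma}

Lemma \ref{orbits} relies on the theorem of supports.

\begin{theorem}[Titchmarsh--Lions; see {\cite[Theorem 4.3.3]{Ho}}]\label{supports}
If $D_1$ and $D_2$ are compactly supported distributions on $\R^d$, then
$\conv\supp(D_1*D_2)=\conv\supp D_1+\conv\supp D_2$.
\end{theorem}

We also use the following classical facts.
\begin{itemize}
\item A compactly supported measure or distribution is determined by its
values on polynomials.
\item (Hilbert) For a finite-dimensional representation of a compact
group, the algebra of invariant polynomials is finitely generated.
\item (Krull) If $\mathfrak n$ and $J$ are ideals of a Noetherian ring and
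$\psi\in\mathfrak n^M+J$ for all $M$, then $h\psi\in J$ for some
$h\in1+\mathfrak n$.
\item (Milman) If the closed convex hull of a compact set in a locally
convex space is compact, then its extreme points lie in that set.
\item (Blackwell) A real Borel function that is constant on the fibers of
a Borel map between standard Borel spaces is measurable with respect to
the $\sigma$-algebra generated by that map.
\end{itemize}

\section{Proof of the Main Theorem}\label{Proof}

Suppose that the first assertion fails for some $k$. Then there is a
counterexample sequence, and Lemma \ref{limit} gives $\Lambda\neq0$ and
$D$. We show that $D=0$.

Let $U\subseteq E_0\oplus E'$ be finite-dimensional and invariant, and let
$\psi\in\Sym U$ be invariant with $\psi(\beta_0)=0$. By
(\ref{leibniz}), $D(\psi^j)=0$ for all $j\geq2$. By Lemmas
\ref{distribution} and \ref{measure}, the image of $D_U$ under $\psi$ is a
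compactly supported signed measure $\mu$ on $\R$. All moments of
$t^2\,d\mu(t)$ vanish, so $\mu$ is carried by $\{0\}$. Hence
$D\psi=\int t\,d\mu(t)=0$. Also $D1=0$. Thus $D$ vanishes on the
invariant elements of $\Sym U$ and, by averaging, on all of $\Sym U$.

Together with Lemma \ref{finite}, this gives $D=0$. So
$\int\psi\,d\Lambda=D(P\psi)=0$ for every polynomial $\psi$, and
$\Lambda=0$, a contradiction.

For the second assertion, $G-v\cong H-w$ implies $\deg v=\deg w$. For
$j\geq1$, deleting $v$ lowers the number of vertices of degree at least
$j$ by the number of neighbors of $v$ of degree $j$, and by one more if
$\deg v\geq j$. The same is true of $w$, so $v$ and $w$ have equally many
neighbors of degree $j$. This proves Theorem \ref{main}.

Corollary \ref{euler} now follows by the argument familiar from the full
deck. Any $H$ with $n-k$ cards in common with $G$ has the same degrees as
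$G$. In a common card, the neighbors of the deleted vertex are, for both
graphs, exactly the vertices whose degree is not a degree of $G$. So
$H\cong G$. \done

\section{Proofs of Lemmas}\label{LemmaProofs}

\subsection{Proof of Lemma \ref{deck}}
Every polynomial $q$ of degree at most $r$ satisfies
\begin{equation}\label{extrapolate}
q(-1)=\sum_{j=0}^r(-1)^j\binom{r+1}{j+1}q(j),
\end{equation}
because its difference of order $r+1$ is zero. A fixed set of $b$
vertices survives the deletion of $j$ random vertices out of $n$ with
probability $\binom{n-j}{b}/\binom nb$. Hence $q(j)=n[M_{j+1}\varphi]$ is
a polynomial of degree at most $r$ for $-1\leq j<n$, with
$q(-1)=n[\varphi]$. For $j\geq0$ and $Y\in\{G,H\}$ we have
$nM_{j+1}\varphi(Y)=\sum_vM_j\varphi(Y-v)$. The matched cards cancel, so
$q(j)=\sum_i\sigma_iM_j\varphi(C_i)$. \done

\subsection{Proof of Lemma \ref{consecutive}}
Split the set of degrees occurring in $G$ or $H$ into maximal runs of
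consecutive integers. Let $I$ be the union of the runs that contain no
$d_i$. Let $V_0\subseteq V(G)$ and $V_0'\subseteq V(H)$ consist of the
vertices with degree in $I$. These two sets are matched to each other. It
is enough to show that $|V_0|\leq k+1$, since we can then take
$\B=I\cup\{d_1,\dots,d_{2k}\}$.

Suppose that $|V_0|\geq k+2$. Different runs are at distance at least $2$.
So a vertex of a card belongs to $V_0$ (or $V_0'$) exactly when its degree
in the card lies in $I\cup(I-1)$. Hence every isomorphism $G-v\to H-w$
maps $V_0\setminus\{v\}$ onto $V_0'\setminus\{w\}$.

Let $\varphi$ be a count of order $k+1$. It follows that, for
$1\leq j\leq k+2$, the average of $\varphi(G-S)$ over the $j$-subsets $S$
of $V_0$ equals the average of $\varphi(H-S')$ over the $j$-subsets $S'$
of $V_0'$. As in the previous proof, both averages are polynomials in $j$
of degree at most $k+1$. They therefore agree at $j=0$, that is,
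$[\varphi]=0$. Taking $\varphi=\sum_u(\deg u)^b$ gives
$\sum_i\sigma_id_i^b=0$ for $b=1,\dots,k$. By Newton's identities, this
contradicts (\ref{differ}). \done

\subsection{An auxiliary polynomial}

\begin{lemma}\label{poly}
Let $x,c_1,\dots,c_\ell$ be distinct integers, where $0\leq\ell\leq3k+1$
and the distances $R_i=|x-c_i|$ are nondecreasing. Then
$$g(d)=\prod_{i=1}^\ell\Bigl(\frac{d-c_i}{x-c_i}\Bigr)^{2^i}$$
satisfies $0\leq g(d)\leq(1+|d-x|)^A$ and
$g(d)\leq3^A(1+|d-c_i|)^AR_i^{-2}$ for all real $d$ and all $i$.
\end{lemma}

\noindent\textbf{Proof.} The degree of $g$ is less than $A$, and each
fraction has modulus at most $1+|d-x|$. This gives the first bound. Put
$t=1+|d-c_i|$. The fraction with index $j$ has modulus at most $t/R_i$ if
$j=i$, at most $3tR_i$ if $j<i$, and at most $3t$ if $j>i$. Since
$\sum_{1\leq j<i}2^j=2^i-2$, the second bound follows. \done

\subsection{Proof of Lemma \ref{center}}
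List $\B$ in increasing order. Pass to a subsequence along which $|\B|$
and the position of each $d_i$ in the list are constant, and each
difference of two members of the list is constant or tends to infinity.
Call two members equivalent if their difference is constant. Choose
representatives $c_1,\dots,c_\ell$ of the classes, and a constant
$L_0\geq1$ that bounds their diameters. Let $g_i$ be the polynomial of
Lemma \ref{poly} with $x=c_i$ and with the other representatives as roots.
Define
$$f(d)=\sum_{i=1}^\ell g_i(d)\,(d-c_i+3L_0i).$$

Let $c_i$ be a representative nearest to $d$, and put
$t=1+|d-c_i|\leq\omega(d)+L_0$. By Lemma \ref{poly}, the term with index
$i$ is $O(t^{A+1})$ and a term with index $j\neq i$ is
$O(t^{A+1}/|c_i-c_j|)$. This proves (1). For each fixed $b$ we have
$g_i(c_i+b)\to1$, so $f(c_i+b)\to b+3L_0i$. This proves (2).

It also shows that the values of $f$ at distinct members of $\B$ have
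distinct limits. By (\ref{differ}) and Newton's identities, there is an
$a\in\{1,\dots,k\}$ for which $[\varphi_0]=\sum_i\sigma_if(d_i)^a$ has a
nonzero limit. \done

\subsection{Proof of Lemma \ref{tails}}
The quantity $\mu=n^{-1}\sum_u\omega(\deg u)^p$ is the same in $G$ and
$H$. Suppose that $\mu\to\infty$ along a subsequence. We may increase $p$,
so assume $p\geq a(A+1)$ is an integer. We shall show that
$[\varphi_0]\to0$, contrary to Lemma \ref{center}.

Let $j$ be the largest integer such that at least $n2^{-j(p+1)}$ vertices
of $G$ satisfy $2^j\leq\omega(\deg u)<2^{j+1}$. It exists for large $n$,
as otherwise $\mu$ would be bounded. We have $\mu=O(2^{jp})$, so
$j\to\infty$. The degrees of these vertices are covered by $O(1)$
intervals of length $2^{j-2}$. Let $x$ be one of these degrees in an
interval that holds the most such vertices, and let $R=\dist(x,\B)$. Then
$R\to\infty$, $\mu=O(R^p)$, and $\Omega(nR^{-p-1})$ vertices have degree
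within $R/2$ of $x$.

Let $r$ be a fixed bound on the order of $\varphi_0$, and put
$$\varepsilon=R^{-1/(2A)},\qquad N=r+2pA+1.$$
Take the polynomial of Lemma \ref{poly} for the point $x$ and the set of
roots $\B$, and let $g$ be its $(p+1+N)$th power. Since $g$ is a product
of boundedly many linear factors with roots in $\B$,
\begin{equation}\label{slow}
g(t)=\Theta(g(d))\quad\text{and}\quad g^{(l)}(t)=O(\rho^{-l}g(d))
\end{equation}
whenever $\rho=\dist(d,\B)>0$ and $|t-d|\leq\rho/2$. The sum
$Z=\sum_vg(\deg v)$ is the same in $G$ and $H$. As $g(x)=1$, it is
$\Omega(nR^{-p-1})$. For a count $\varphi$, define
$$Q\varphi(Y)=\frac1Z\sum_{v\in V(Y)}g(\deg(Y,v))\,\varphi(Y-v).$$
Every $d_i$ is a root of $g$, so $[Q\varphi]=0$. Thus the parameters
$\varphi_i=(1-Q)^i\varphi_0$, $i\leq N$, are counts of bounded order, and
$[\varphi_N]=[\varphi_0]$.

Fix $Y\in\{G,H\}$. Below, $S$ and $T$ are subsets of $V(Y)$ of bounded
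size, and the implied constants may depend on that bound. Write
$\varphi_i(S)$ for $\varphi_i(Y-S)$. Put $w_v(S)=g(\deg(Y-S,v))/Z$ for
$v\notin S$, and $w_v(S)=0$ for $v\in S$. For a function $\alpha$ of $S$,
let $\partial_v\alpha(S)=\alpha(S\cup\{v\})-\alpha(S)$ and
$\partial_T=\prod_{v\in T}\partial_v$.

\claim{1} For $|T|\leq N$,
$$\max_vw_v(S)=O(\varepsilon^2),\qquad
\sum_v|\partial_Tw_v(S)|=O(\varepsilon^{2|T|}),\qquad
1-\sum_vw_v(S)=O(\varepsilon^2).$$

Let $\rho=\dist(\deg v,\B)$. If $\rho<\varepsilon^{-2}=R^{1/A}$, then
Lemma \ref{poly} gives $g(t)=O(R^{-p-1-N})$ for $t=\deg v+O(1)$. So
$w_v(S)=O(\varepsilon^{2N}/n)$, and these vertices respect the first two
bounds.

Now let $\rho\geq\varepsilon^{-2}$. Degrees outside $\B$ occur in both
graphs, so by Lemma \ref{consecutive} at least $\rho/2$ vertices of $Y$
have degree within $\rho/2$ of $\deg v$. By (\ref{slow}),
$w_v(S)=O(w_v(\emptyset))=O(1/\rho)$, which is the first bound. If
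$v\notin T$, then $\partial_Tw_v(S)$ is zero or, up to sign, a finite
difference of $g/Z$ of order $|T|$. It is therefore
$O(\varepsilon^{2|T|}w_v(\emptyset))$. For each of the boundedly many
$v\in T$ we have
$\partial_Tw_v(S)=-\partial_{T\setminus\{v\}}w_v(S)
=O(\varepsilon^{2|T|-2}\cdot\varepsilon^2)$.
Since $\sum_vw_v(\emptyset)=1$, the second bound follows. The third
follows from the second by adding the elements of $S$ one at a time.

\claim{2} If $|T|+i\leq N$, then
$\partial_T\varphi_i(S)=O(n\mu\,\varepsilon^{|T|+i-r})$.

We use induction on $i$. Lemma \ref{center}(1) gives
$\varphi_0(S)=O(n\mu)$, and $\partial_T\varphi_0=0$ if $|T|>r$. This
settles $i=0$. For the inductive step, apply the product rule
$$\partial_T(\alpha\alpha')(S)=\sum_{T'\subseteq T}
\partial_{T'}\alpha(S)\,\partial_{T\setminus T'}\alpha'(S\cup T')$$
to the identity
$$\varphi_{i+1}=\Bigl(1-\sum_vw_v\Bigr)\varphi_i
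-\sum_{v\in T}w_v\,\partial_v\varphi_i
-\sum_{v\notin T}w_v\,\partial_v\varphi_i .$$
In the first two terms, applying $\partial_{T'}$ to the left factor gives
$O(\varepsilon^{|T'|+1})$ by Claim 1. Applying $\partial_{T\setminus T'}$
to the right factor gives $O(n\mu\,\varepsilon^{|T|-|T'|+i-r})$. In the
third term the left factors contribute $O(\varepsilon^{2|T'|})$ in total,
and each right factor contributes
$O(n\mu\,\varepsilon^{|T|-|T'|+1+i-r})$. In every case the result is
$O(n\mu\,\varepsilon^{|T|+i+1-r})$, as claimed.

\medskip
In particular, $\varphi_N(S)=O(nR^p\varepsilon^{2pA+1})=o(n)$. The Deck
Lemma gives $n[\varphi_N]=o(n)$, so $[\varphi_0]\to0$. \done

\subsection{Proof of Lemma \ref{limit}}
Using one common card, identify $V(G)$ and $V(H)$ with a set $V$ so that
the two graphs differ only in edges at one vertex. Put $C_0=G$. For
$0\leq i\leq2k$ let $\xi_i(u)=f(\deg(C_i,u))$, with $\xi_i(u)=0$ if $u$ is
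the vertex missing from $C_i$.

By Theorem \ref{compact}, we may assume that rearranged step functions
$W_n$ of the graphs $G$ converge to a graphon $W$. View each $\xi_i$ as a
function on $[0,1]$ by the same rearrangement. By Lemmas \ref{center} and
\ref{tails}, it is bounded in every $L^p$, $p<\infty$. Pass to a
subsequence along which every power $\xi_i^b$ converges weakly in $L^2$.
Let $m^{(i)}_b$ be the conditional expectation of the limit given
$(y^\tau)_\tau$. It is a function on $X$ that lies in every $L^p$,
$p<\infty$.

A \textit{state} is a sequence $m=(m_0,m_1,\dots)$ of such functions with
$m_0=1$. For $x\in X$ define the state $T_xm$ by
$$\sum_b(T_xm)_b\frac{\theta^b}{b!}
=\bigl(1-W(x,\cdot)+W(x,\cdot)e^{-\theta}\bigr)\sum_bm_b\frac{\theta^b}{b!}.$$
Define the cumulants $z_b$ of $m$ by
$\sum_{b\geq1}z_b\theta^b/b!=\log\sum_{b\geq0}m_b\theta^b/b!$, and define
$z(m)\in\cZ$ by $\lambda(z(m))=\sum_b\int\lambda_bz_b$. Then $z(m)$
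determines $m$ up to null sets. The operator $T_x$ adds
$\kappa_b(W(x,\cdot))$ to $z_b$, so
\begin{equation}\label{additive}
z(T_xm)=z(m)+s(x).
\end{equation}
We take $\beta_i=z(m^{(i)})$.

A \textit{functional} is a finite linear combination of expressions
\begin{equation}\label{functional}
\Phi(m)=\int_{X^p}K(y_1,\dots,y_p)\prod_{l=1}^pq_l(m(y_l)),
\end{equation}
where $K$ is bounded and invariant, and each $q_l$ is a monomial in
$m_1,m_2,\dots$. The \textit{weight} of (\ref{functional}) is the sum of
all subscripts in these monomials, counted with multiplicity. For
$j\geq0$ put
$$P_j\Phi(m)=\int_{X^j}\Phi(T_{x_1}\cdots T_{x_j}m).$$
This is a polynomial in $j$ whose degree is at most the weight. Indeed,
after passing to cumulants, it involves only joint moments of at most that
order of sums of $j$ independent, identically distributed vectors. Let
$\widetilde D\Phi$ be the value at $j=-1$ of the polynomial
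$\sum_{i=1}^{2k}\sigma_iP_j\Phi(m^{(i)})$.

Call (\ref{functional}) a \textit{graph functional} if
$K=\prod_{ll'\in E(F)}W(y_l,y_{l'})$ for a simple graph $F$ on
$\{1,\dots,p\}$ and $q_l=m_{b_l}$ with $b_l\geq0$. It corresponds to the
count
$$\varphi(Y)=n^{-p}\sum_{(u_1,\dots,u_p)}\ \prod_lf(\deg(Y,u_l))^{b_l},$$
where the sum is over homomorphisms from $F$ to $Y$. This count has
bounded order.

\claim{1} For a graph functional,
$M_j\varphi(C_i)\to P_j\Phi(m^{(i)})$ for all $j\geq0$ and
$0\leq i\leq2k$.

With an error of $o(1)$, we may let $u_1,\dots,u_p$ and the deleted
vertices $v_1,\dots,v_j$ range independently over $V$, read adjacencies
in $G$, and replace the value of $f$ at $u_l$ by
$$\xi_i(u_l)-|\{t:v_t\text{ is adjacent to }u_l\}|.$$
To see this, note that all the values involved have bounded moments of
every order, by Lemmas \ref{center}(1) and \ref{tails}. The first two
changes affect a fraction $O(1/n)$ of the tuples. The third changes the
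values by an amount tending to $0$ in probability, by Lemmas
\ref{center}(2) and \ref{tails}. H\"older's inequality then bounds the
error.

Expand the powers. As adjacency indicators are idempotent, the result is
a fixed linear combination of densities of simple graphs in $W_n$, with a
power of $\xi_i$ at each vertex. Replace $W_n$ by $W$ one edge at a time.
Each replacement costs at most $\|W_n-W\|_{L^2\to L^2}$ times a product of
bounded moments, which is $o(1)$. Tensor products of weakly convergent
sequences converge weakly, so we may then replace each $\xi_i^b$ by its
weak limit, and hence by $m_b^{(i)}$. Summing the expansion again, the
factor at $y_l$ becomes $(T_{x_1}\cdots T_{x_j}m^{(i)})_{b_l}(y_l)$. This
proves the claim.

\medskip
By the Deck Lemma and (\ref{extrapolate}), applied with $r$ at least the
order and the weight, $n[\varphi]\to\widetilde D\Phi$. In particular,
$\varphi(G)$ and $\varphi(H)$ both tend to $\Phi(m^{(0)})$. Products of
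graph functionals correspond to disjoint unions of graphs, and
$[\varphi\varphi']=\varphi(G)[\varphi']+\varphi'(H)[\varphi]$. Hence
\begin{equation}\label{leibniz2}
\widetilde D(\Phi\Phi')=\Phi(m^{(0)})\,\widetilde D\Phi'
+\Phi'(m^{(0)})\,\widetilde D\Phi
\end{equation}
for graph functionals. We next extend this to all functionals.

A \textit{labeled density} on $X^p$ is obtained from
$\prod_{ll'\in E(F)}W(y_l,y_{l'})$, for a simple graph $F$ with at least
$p$ vertices, by integrating out all variables except $y_1,\dots,y_p$. The
next claim is an $L^2$ form of the description of orbits in \cite{LS2}.

\claim{2} Every bounded invariant function $K$ on $X^p$ is an $L^2$-limit
of linear combinations of labeled densities.

A path with $\ell\geq3$ edges from $y_l$ to $y_{l'}$, or a cycle if
$l=l'$, has density $\sum_\tau\tau^\ell\langle y_l^\tau,y_{l'}^\tau\rangle$
almost everywhere. We have $\sum_\tau\tau^2|y^\tau|^2\leq1$ by Bessel's
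inequality, and each nonzero eigenvalue is isolated. By polynomial
approximation on the spectrum, each inner product
$\langle y_l^\tau,y_{l'}^\tau\rangle$ is an $L^\infty$-limit of
combinations of these densities. Gluing internally disjoint paths and
cycles, we see that every polynomial in the inner products is an
$L^\infty$-limit of combinations of labeled densities.

Let $y_1,y_2,\dots$ be independent with distribution $\pi$. Almost surely
the sequence is equidistributed for $\pi$. Two equidistributed sequences
with the same inner products differ by an element of the product of the
orthogonal groups. That element preserves $\pi$, so it lies in $\Gamma$.
After averaging, we may assume that $K$ is Borel and invariant everywhere.
By Blackwell's theorem, $K(y_1,\dots,y_p)$ is almost surely a measurable
function of the inner products. These are bounded random variables, so
$K$ is an $L^2$-limit of polynomials in them. Integrating out
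$y_{p+1},y_{p+2},\dots$ proves the claim.

\claim{3} Identity (\ref{leibniz2}) holds for all functionals.

Say that $\Phi_N\to\Phi$ if the weights are bounded and, for all $i$ and
$j$, the functions $\Phi_N(T_{x_1}\cdots T_{x_j}m^{(i)})$ converge
pointwise and boundedly on $X^j$ to $\Phi(T_{x_1}\cdots T_{x_j}m^{(i)})$.
By (\ref{extrapolate}), identity (\ref{leibniz2}) is preserved under such
limits in either argument. For fixed $j$, every entry of
$T_{x_1}\cdots T_{x_j}m^{(i)}$ is bounded in each $L^p$, $p<\infty$,
uniformly in $x_1,\dots,x_j$.

If every $q_l$ has at most one factor, then Claim 2 and the
Cauchy--Schwarz inequality show that (\ref{functional}) is a limit of
combinations of graph functionals. Otherwise, say $q_1=m_bq'$ with $q'$
not constant. Let $\Pi_N$ be the orthogonal projections onto an increasing
sequence of finite-dimensional invariant spaces whose union is the space
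of polynomial functions on $X$. They have bounded invariant kernels and
converge strongly to the identity on $L^2(X)$. Replacing this one factor
$m_b(y_1)$ by $(\Pi_Nm_b)(y_1)$ gives functionals $\Phi_N\to\Phi$ in which
$m_b$ has its own variable of integration. Induction on
$\sum_l\max\{\deg q_l-1,0\}$ finishes the proof of the claim.

\medskip
Let $\psi$ be an invariant polynomial on $\cZ$. Each $z_b$ is a polynomial
in $m_1,\dots,m_b$, and the kernels representing $\psi$ can be averaged
over $\Gamma$. So $\Phi(m)=\psi(z(m))$ is a functional. By
(\ref{additive}), $P_j\Phi(m)=P^j\psi(z(m))$. The formula
$P^j\psi=\sum_l\binom jl(P-1)^l\psi$ is polynomial in $j$ and remains
valid at $j=-1$. Hence $\widetilde D\Phi=D\psi$, and (\ref{leibniz})
follows from Claim 3.

Finally, suppose that $\Lambda=0$. Distinct orbits are disjoint, so the
states $m^{(1)},\dots,m^{(k)}$ are, in some order, images of
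$m^{(k+1)},\dots,m^{(2k)}$ under elements of $\Gamma$. Then
$\widetilde D\Phi=0$ for every functional. But for $\Phi(m)=\int m_a$ we
have $\widetilde D\Phi=\lim[\varphi_0]\neq0$, by Lemma \ref{center}(3).
\done

\subsection{Proof of Lemma \ref{distribution}}
Let $\mathcal R=\Sym U$, and let $b\in U^*$ be the image of $\beta_0$. Let
$\mathfrak n$ and $I$ be the ideals of $\mathcal R$ consisting of the
polynomials that vanish at $b$ and on the orbit of $b$, respectively. Let
$\mathfrak m=I\cap\mathcal R^\Gamma$. By (\ref{leibniz}), $D$ vanishes on
$\mathfrak m^2$.

The ideal $I$ is generated by a finite-dimensional invariant subspace. So
the graded algebra $\bigoplus_{N\geq0}I^N$ is an equivariant quotient of
the polynomial algebra of a finite-dimensional representation. By
Hilbert's theorem and averaging, its invariants have finitely many
homogeneous generators. Fix $N\geq1$ larger than all their degrees. Every
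invariant element of $I^N$ is then a sum of products with at least two
factors in $\mathfrak m$. Thus $D$ vanishes on $I^N\cap\mathcal R^\Gamma$.

The spaces $(\mathfrak n^M+I^N)\cap\mathcal R^\Gamma$ decrease as $M$
grows. They contain $\mathfrak m^N$, which has finite codimension in the
finitely generated algebra $\mathcal R^\Gamma$. So they are constant from
some $M\geq1$ on. Let $\psi\in\mathfrak n^M$ be invariant. By Krull's
theorem, $h\psi\in I^N$ for some $h$ with $h(b)=1$. The average $\chi$ of
$h^2$ satisfies $\chi(b)>0$ and $\chi\psi\in I^N\cap\mathcal R^\Gamma$.
Therefore $0=D(\chi\psi)=\chi(b)\,D\psi$, and $D\psi=0$.

It follows that, for every $\psi\in\mathcal R$, the number
$D\psi=D\overline\psi$ is a fixed linear combination of the derivatives of
$\overline\psi$ at $b$ of order less than $M$. The same formula, applied
to smooth functions, defines a distribution $D_U$ supported on the orbit
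of $b$. Since $D(P\psi)=\int\psi\,d\Lambda$, the distributions $D_U*\nu_U$
and $\Lambda_U$ agree on polynomials, so they are equal. \done

\subsection{Proof of Lemma \ref{orbits}}
Let $K_\Lambda$ and $K_\nu$ be the closed convex hulls of the supports of
$\Lambda$ and $\nu$. They are nonempty, compact and invariant. Let
$h_\Lambda(\lambda)$ and $h_\nu(\lambda)$ be the maxima of $\lambda\in E$
on these sets.

\claim{1} The extreme points of $K_\nu$ lie in finitely many orbits.

If $U$ is large enough, the finitely many orbits that form $\supp\Lambda$
have disjoint images in $U^*$. Then $\supp\Lambda_U$ is the image of
$\supp\Lambda$. By Lemma \ref{distribution} and Theorem \ref{supports},
the restriction of $h_\Lambda-h_\nu$ to $U$ is the support function of
$\supp D_U$. So $h_\Lambda-h_\nu$ is sublinear on $E$. By the Hahn--Banach
theorem it is the support function of a compact convex invariant set
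$K\subseteq\cZ$, and $K_\Lambda=K+K_\nu$.

An extreme point of $K_\Lambda$ has only one representation $z+s$ with
$z\in K$ and $s\in K_\nu$. Indeed, if it also equals $z'+s'$, then it is
the midpoint of $z+s'$ and $z'+s$. Let $\Omega$ be the set of the summands
$s$ that arise in this way. By Milman's theorem, the extreme points of
$K_\Lambda$ form at most $2k$ orbits. Hence so does $\Omega$, and $\Omega$
is compact. Each $\lambda$ attains its maximum over $K_\Lambda$ at an
extreme point, and the corresponding $s$ maximizes $\lambda$ over $K_\nu$.
So $K_\nu$ is the closed convex hull of $\Omega$, and a second application
of Milman's theorem proves the claim.

\claim{2} For almost every $x$, the point $s(x)$ is extreme in $K_\nu$.

Let $\mathcal M$ be the compact convex set of probability measures on
$X\times[0,1]$ with first marginal $\pi$. Send $\mu\in\mathcal M$ to the
point $\lambda\mapsto\sum_b\int\lambda_b(y)\kappa_b(w)\,d\mu(y,w)$ of
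$\cZ$. This map is continuous and affine. It is injective because
$1,\kappa_1,\kappa_2,\dots$ span the polynomials in $w$. The point $s(x)$
is the image of the only member of $\mathcal M$ carried by the graph of
$W(x,\cdot)$, and that member is extreme in $\mathcal M$. So $s(x)$ is an
extreme point of the image of $\mathcal M$. This image contains $K_\nu$,
and $s(x)\in K_\nu$ for almost every $x$, which proves the claim.

\medskip
The two claims give the lemma. \done

\subsection{Proof of Lemma \ref{finite}}
The mean of $\nu$ is an invariant point of $\cZ$. Translating both $\nu$
and $\Lambda$ by its negative preserves the identity
$D(P\psi)=\int\psi\,d\Lambda$, with the same $D$. So in this proof we may
assume that $\nu$ has mean zero.

Choose an invariant complement to $E_0$ in $E$. On it, the form
$\int\lambda\lambda'\,d\nu$ is an invariant inner product. Write the
complement as an orthogonal direct sum $E_1\oplus E_2\oplus\cdots$ of
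finite-dimensional invariant subspaces, some of which may be zero. Let
$\mathcal E_i$ be an orthonormal basis of $E_i$. The polynomial
$q_i=\sum_{\lambda\in\mathcal E_i}\lambda^2$ is invariant.

Let $\mathbf v_i$ be the vector that lists $Dq_i$, $q_i(\beta_0)$, and the
values of $q_i$ on the orbits carrying $\Lambda$ and $\nu$. By Lemma
\ref{orbits}, these vectors lie in one finite-dimensional space. Hence
there is an $i_0$ such that the span of $\{\mathbf v_i:i>j\}$ is the same
for all $j\geq i_0$. Put
$$E'=E_1\oplus\cdots\oplus E_{i_0},\qquad E''=\bigoplus_{i>i_0}E_i .$$
Use the bases $\mathcal E_i$, together with a basis of $E_0$, as
variables. We show by induction on the degree that $D\psi=0$ for every
monomial $\psi$ containing a variable from $E''$.

Choose $j>i_0$ so that $\psi$ has no variable from any $E_i$ with $i>j$.
By the choice of $i_0$, there is a finitely supported sequence
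$(t_i)_{i>i_0}$ with $t_i=1$ for $i_0<i\leq j$ and
$\sum t_i\mathbf v_i=0$. The polynomial $q=\sum t_iq_i$ vanishes at
$\beta_0$ and on the supports of $\Lambda$ and $\nu$, and $Dq=0$. By
(\ref{leibniz}), $D(q\chi)=D(q\overline\chi)=0$ for every polynomial
$\chi$. Expanding $q(z+s)$ gives $P(q\psi)=q\,P\psi+2\psi^*$, where
$$\psi^*(z)=\sum_{i>i_0}t_i\sum_{\lambda\in\mathcal E_i}\lambda(z)
\int\lambda(s)\,\psi(z+s)\,d\nu(s).$$
Since $D(P(q\psi))=\int q\psi\,d\Lambda=0$, we obtain $D\psi^*=0$.

Now expand $\psi(z+s)$ in powers of $s$. The variables have mean zero,
those from $E_0$ vanish almost everywhere, and the others are orthonormal.
So the integral above equals $\partial\psi/\partial\lambda$ plus terms of
degree at most $\deg\psi-2$. Therefore $\psi^*=c\psi+\psi_1$, where
$c\geq1$ is the degree of $\psi$ in the variables from $E''$. Here
$\psi_1$ is a combination of monomials of smaller degree than $\psi$, each
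containing a variable from $E''$; it is zero if $\deg\psi=1$. By
induction $D\psi_1=0$, and so $D\psi=0$. \done

\subsection{Proof of Lemma \ref{measure}}
Let $\eta:\cZ\to(E'')^*$ be the restriction map. For $h\in(E'')^*$, let
$\pi_h$ be the conditional distribution of $x\in X$ given $\eta(s(x))=h$.
Let $\nu_h$ be the distribution, under $\pi_h$, of the image of $s(x)$ in
$U^*$. The phrase ``almost every $h$'' refers to the measure $\eta_*\nu$.

\claim{1} For almost every $h$, the distribution $D_U*\nu_h$ is a finite
signed measure.

Let $\psi\in\Sym U$ and $\chi\in\Sym E''$. By Lemma \ref{finite},
$$\int\chi\psi\,d\Lambda=D(P(\chi\psi))
=\int\chi(s)\,D\bigl(\psi(\cdot+s)\bigr)\,d\nu(s).$$
As this holds for all $\chi$, the measure $\eta_*(\psi\Lambda)$ has density
$h\mapsto(D_U*\nu_h)(\psi)$ with respect to $\eta_*\nu$. Let $\|\psi\|$ be
the maximum of $|\psi|$ on $\supp\Lambda$. The total variation measure of
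$\eta_*(\psi\Lambda)$ is at most $\|\psi\|\,\eta_*|\Lambda|$. Let $c(h)$ be
the density of the part of $\eta_*|\Lambda|$ that is absolutely continuous
with respect to $\eta_*\nu$. Then, for almost every $h$,
$$|(D_U*\nu_h)(\psi)|\leq c(h)\,\|\psi\|<\infty .$$
Outside one null set, this holds for all $\psi$ with rational coefficients
in a fixed basis, and hence for all $\psi$. The Hahn--Banach and Riesz
representation theorems give the claim.

\claim{2} For almost every $h$, the measure $\nu_h$ has finite support.

For almost every $h$, the function $\lambda\circ s$ is constant
$\pi_h$-almost everywhere for each $\lambda\in E_0\oplus E''$. Fix such an
$h$. Since $E'$ is finite-dimensional, all the functions $\lambda\circ s$
with $\lambda\in E$ lie in a finite-dimensional subspace $\mathcal L$ of
$L^2(\pi_h)$. Among them are the functions
$$x\mapsto\int q(y)\,W(x,y)^b\,dy,$$
where $b\geq1$ and $q$ is any polynomial function on $X$. So, if
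$g\in\mathcal L^\perp$, then $y\mapsto\int g(x)W(x,y)^b\,d\pi_h(x)$ is
orthogonal to all polynomials and vanishes $\pi$-almost everywhere. Let
$g$ run through a countable dense subset of $\mathcal L^\perp$. We obtain
a set $X_0$ with $\pi(X_0)=1$ such that $W(\cdot,y)^b\in\mathcal L$ for
all $y\in X_0$ and all $b\geq1$.

For $y\in X_0$, the powers of $W(\cdot,y)$ are thus linearly dependent. So
$W(\cdot,y)$ takes only finitely many values outside a $\pi_h$-null set.
The span of the functions $W(\cdot,y)^b$, with $y\in X_0$ and $b\geq1$,
therefore consists of functions with finitely many values. It is
finite-dimensional, hence closed, so it contains every $\lambda\circ s$.
Applying this to a basis of $U$ proves the claim.

\medskip
Fix an $h$ for which both claims hold. Choose a linear function $\lambda$
on $U^*$ that has a unique minimum on $\supp\nu_h$. After translating and
scaling, $\nu_h$ takes the form $\delta_0-\mu$, where $\mu$ is a signed
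measure with finite support in $\{\lambda>0\}$. By Claim 1,
$$D_U*(\delta_0-\mu)*(\delta_0+\mu+\cdots+\mu^{*(N-1)})
=D_U-D_U*\mu^{*N}$$
is a finite signed measure for every $N$. Since $D_U$ has compact support,
the two terms on the right have disjoint supports when $N$ is large. Hence
$D_U$ is a finite signed measure. \done

\section{Concluding remarks}

\noindent\textbf{Open question: the number of missing cards}\\
Theorem \ref{main} shows that the degree sequence is reconstructible from
any $n-k(n)$ cards for some function $k(n)$ tending to infinity, but our
argument gives no rate of growth. We do not know whether $k(n)$ can be
taken of order $\sqrt n$, as in Theorem \ref{size}. For the isomorphism
type itself, Ivanov \cite{I} has shown that no fixed proportion of the
deck less than $1$ suffices.

\medskip
\noindent\textbf{Other subgraph counts}\\
Groenland, Guggiari and Scott \cite{GGS} also conjectured that, for every
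fixed graph $F$ and fixed $k$, the number of copies of $F$ in a large
graph is reconstructible from any $n-k$ cards. Theorem \ref{main} proves
this when $F$ is a star. It leaves the general conjecture open, including
the case of triangles.

\begin{thebibliography}{99}
\bibitem{AM} M. Axenovich and R. Martin, Avoiding rainbow induced
subgraphs in vertex-colorings, \emph{Electron. J. Combin.} 15 (2008);
arXiv:1605.06172.
\bibitem{BH} J. A. Bondy and R. L. Hemminger, Graph reconstruction---a
survey, \emph{J. Graph Theory} 1 (1977), 227--268.
\bibitem{BF} P. Brown and T. Fenner, The size of a graph is
reconstructible from any $n-2$ cards, \emph{Discrete Math.} 341 (2018),
165--174.
\bibitem{GGS} C. Groenland, H. Guggiari and A. Scott, Size
reconstructibility of graphs, \emph{J. Graph Theory} 96 (2021), 326--337.
\bibitem{GJ} C. Groenland, T. Johnston, A. Kupavskii, K. Meeks, A. Scott
and J. Tan, Reconstructing the degree sequence of a sparse graph from a
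partial deck, \emph{J. Combin. Theory Ser. B} 157 (2022);
arXiv:2102.08679.
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators I}, 2nd ed., Springer, 1990.
\bibitem{I} S. Ivanov, Nonisomorphic graphs can share an arbitrarily large
fraction of their vertex-deleted cards, arXiv:2608.11930 (2026).
\bibitem{K} P. J. Kelly, A congruence theorem for trees, \emph{Pacific J.
Math.} 7 (1957), 961--968.
\bibitem{L} L. Lov\'asz, \emph{Large Networks and Graph Limits}, Amer.
Math. Soc., 2012.
\bibitem{LS1} L. Lov\'asz and B. Szegedy, Szemer\'edi's lemma for the
analyst, \emph{Geom. Funct. Anal.} 17 (2007), 252--270.
\bibitem{LS2} L. Lov\'asz and B. Szegedy, The automorphism group of a
graphon, \emph{J. Algebra} 421 (2015); arXiv:1406.4958.
\bibitem{M} W. Myrvold, The degree sequence is reconstructible from $n-1$
cards, \emph{Discrete Math.} 102 (1992), 187--196.
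\end{thebibliography}

\end{document}
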